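\documentclass[12pt]{article}
\usepackage{geometry,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\hyp}{hyp}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}

\title{\bf\Large Orbit Counting for Inner Functions\\ under a Sharp Dini Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we count the iterated pre-images of a point of the unit circle under an inner function $F$ with $F(0)=0$. Ivrii and Urba\'nski found the asymptotics of this count when $F$ is a one component inner function and $\log|F'|\in L^{1+\varepsilon}$. We prove their formula at almost every point under a single Dini condition on the distortion of $F$. Apart from monomials, this covers all one component inner functions of finite entropy, all inner functions with $F'\in H^p$ for some $p>1/2$, and all Blaschke products whose zeros satisfy $\sum(1-|a|)^{1/2}\log\frac1{1-|a|}<\infty$.

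We then show that finite entropy alone is not enough. The threshold $p=1/2$ cannot be lowered, and the logarithm cannot be replaced by any function of slower growth. For one Blaschke product of finite entropy, the formula fails even after integration over the circle.
\end{abstract}

\section{Introduction}

A holomorphic map $F:\D\to\D$ is {\em inner} if its radial limits lie on the unit circle $\T$ almost everywhere. We call $F$ {\em centered} if $F(0)=0$ and $F$ is not a rotation. The normalized Lebesgue measure $m$ is then invariant and ergodic \cite{Pom}. Let $|F'(x)|$ be the modulus of the angular derivative at $x\in\T$, with the value $\infty$ where there is none. We say that $F$ has {\em finite entropy} if
$$
\chi=\int_\T\log|F'|\,dm
$$
is finite; the name is justified by \cite{Cra}.

Write $F^n$ for the $n$-th iterate. For $x\in\T$ and a Borel set $B\subset\T$, put
$$
n(x,T,B)=\#\bigl\{(n,y): n\ge0,\ y\in B,\ F^n(y)=x,\ \log|(F^n)'(y)|<T\bigr\}
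$$
and $n(x,T)=n(x,T,\T)$. The {\em orbit counting formula} at $x$ is the statement
\begin{equation}\label{eq:formula}
\lim_{T\to\infty}e^{-T}n(x,T,B)=\frac{m(B)}{\chi}\qquad\text{whenever }m(\partial B)=0.
\end{equation}
It fails for the {\em monomials} $e^{i\theta}z^d$. Ivrii and Urba\'nski \cite[Theorem 1.3]{IU} proved it for all other centered $F$ that satisfy two hypotheses. The first is that $F$ is a {\em one component} inner function, that is, $\{|F|<\rho\}$ is connected for some $\rho<1$. The second is that $\log|F'|\in L^{1+\varepsilon}$ for some $\varepsilon>0$. For one component functions of finite entropy, they proved a Ces\`aro average of (\ref{eq:formula}). Our aim is to find out how far the formula really extends.

\subsection{Orbit Counting under a Dini Condition}

We measure the distortion of $F$ between two points of the circle by
$$
J(x,y)=\frac{|F(x)-F(y)|^2}{|x-y|^2\,|F'(x)|\,|F'(y)|}.
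$$
This number lies in $[0,1]$, and it does not change when $F$ is post-composed with an automorphism of the disk. We say that $F$ satisfies the {\em Dini condition} if $|F'|<\infty$ a.e.\ and
\begin{equation}\label{eq:dini}
\int_\T\int_\T\frac{1-J(x,y)}{|x-y|}\,dm(x)\,dm(y)<\infty.
\end{equation}

\begin{theorem}\label{main}
Let $F$ be a centered inner function, not a monomial, which satisfies the Dini condition. Then $\chi<\infty$, and (\ref{eq:formula}) holds for almost every $x\in\T$.
\end{theorem}

Let $Z\subset\overline\D$ be the closed set generated by the zeros of $F$ and the support of its singular measure.

\begin{corollary}\label{cor}
Let $F$ be a centered inner function, not a monomial. Each of the following implies the Dini condition, and hence (\ref{eq:formula}) for almost every $x$:

{\em (a)} $F$ is a one component inner function of finite entropy;

{\em (b)} $\int_\T\log\frac1{\dist(x,Z)}\,dm(x)<\infty$;

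{\em (c)} $F$ is a Blaschke product with $\sum_{F(a)=0}(1-|a|)^{1/2}\log\frac1{1-|a|}<\infty$;

{\em (d)} $F'\in H^p$ for some $p>1/2$.

\noindent In case {\em (a)}, the formula holds for every $x\in\T$.
\end{corollary}

Part (a) removes the $\varepsilon$ from the theorem of \cite{IU}. In (c) and (d), the zeros may accumulate at every point of the circle, so $F$ need not continue analytically across any arc.

\subsection{Finite Entropy is Not Enough}

After averaging in $T$, no hypothesis is needed. Here we read $1/\infty$ as $0$.

\begin{theorem}\label{cesaro}
For any centered inner function and any Borel set $B\subset\T$,
$$
\frac1T\int_0^Te^{-t}n(x,t,B)\,dt\to\frac{m(B)}\chi\qquad\text{for a.e.\ }x\in\T.
$$
\end{theorem}

It is natural to guess that (\ref{eq:formula}) holds almost everywhere for every centered inner function of finite entropy other than a monomial. This is false, and conditions (c) and (d) are sharp.

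\begin{theorem}\label{sharp}
Let $\Phi:[0,\infty)\to[1,\infty)$ be increasing, with $\Phi(t)=o(t)$. There is a centered Blaschke product $F$ such that
$$
\sum_{F(a)=0}(1-|a|)^{1/2}\,\Phi\Bigl(\log\frac1{1-|a|}\Bigr)<\infty,\qquad F'\in H^p\ \text{ for all }p<1/2,
$$
and $\liminf_{T\to\infty}e^{-T}n(x,T)=0$ for almost every $x\in\T$.
\end{theorem}

Nor can the guess be saved by asking only for convergence in measure.

\begin{theorem}\label{lattice}
There is a centered Blaschke product of finite entropy, not a monomial, such that $\log|F'|$ is measurably cohomologous to a function with values in $(\log2)\mathbb Z$, and $e^{-T}\int_\T n(x,T)\,dm(x)$ has no limit as $T\to\infty$.
\end{theorem}

\subsection{Two Complements}

One can also count inside the disk. Let $\mathcal N(z,R)$ be the number of iterated pre-images of $z$ within hyperbolic distance $R$ of the origin.

\begin{theorem}\label{disk}
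Under the hypotheses of Theorem \ref{main}, for almost every $z\in\D$,
$$
\mathcal N(z,R)\sim\frac1{2\chi}\,\log\frac1{|z|}\cdot e^R\qquad\text{as }R\to\infty.
$$
\end{theorem}

In the appendix, we extend the Central Limit Theorem of \cite[Theorem 1.2]{IU} from H\"older functions and Sobolev multipliers to the optimal range on a logarithmic Sobolev scale. This is independent of the rest of the paper, and much easier.

\subsection{Notes and references}

The proof in \cite{IU} uses a Markov partition and Poincar\'e series, following Lalley \cite{Lal} and Pollicott and Urba\'nski \cite{PU}. The closest later work is \cite{IU2}, where Ivrii and Urba\'nski count in the disk. For one component functions of finite entropy, they show that a geodesic flow is mixing and obtain the asymptotics in Theorem \ref{disk}. Corollary \ref{cor}(a) should be regarded as the boundary counterpart of that result. For general functions of finite entropy they obtain a Ces\`aro average, of which Theorem \ref{cesaro} is the boundary counterpart. The same division between the two classes appears in Ivrii's recent work on parabolic maps \cite{Iv}. Jov\'e \cite{Jov} constructs inverse branches near the circle under a hypothesis on the singular values, which forces $F$ to be analytic at almost every point of $\T$. Condition (c) appears in Protas \cite{Pro}, as a sufficient condition for $F'\in H^{1/2}$.

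From \cite{IU2}, we take the idea that typical backward iteration is asymptotically linear, and the weights $\log\frac1{|v|}$ on pre-images. Combining equicontinuity with non-arithmeticity is the scheme of Kesten's renewal theorem \cite{Kes}. Turning a solution of a cohomological equation into an affine structure is familiar from the work of Sullivan and Zdunik, see \cite{Zdu}. Since our maps need not be analytic anywhere on $\T$, we do this by a Privalov-type uniqueness argument with Brownian motion. The counterexamples use the standard device of Rokhlin towers.

\begin{remark}
We do not settle the endpoint $F'\in H^{1/2}$. Our counterexamples concern the circle, and we do not know whether Theorem \ref{disk} holds for all non-monomials of finite entropy.
\end{remark}

\part{The Orbit Counting Theorem}

\section{Background on Inner Functions}

We write $\omega_z$ for harmonic measure in the disk or in the upper half-plane $\HH$, and $G(z)=\log\frac1{|z|}$. Euclidean and hyperbolic balls are denoted by $D$ and $D_{\hyp}$, and the hyperbolic metric has curvature $-1$. For $x\in\T$, the map
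$$
\kappa_x(z)=i\,\frac{x+z}{x-z}
$$
takes $\D$ to $\HH$, with $0\mapsto i$ and $x\mapsto\infty$.

\subsection{Classical Facts}

We use the Julia--Carath\'eodory theorem, the chain rule for angular derivatives, and the following facts; see \cite{AC,CMR,Mas}.

\begin{itemize}
\item[(F1)] (Ahern--Clark) If $F$ has zeros $a_j$ and singular measure $\sigma$, then
$$
|F'(x)|=\int\frac{d\nu(a)}{|x-a|^2},\qquad\nu=\sum(1-|a_j|^2)\delta_{a_j}+2\sigma.
$$
Moreover, $|F'(rx)|\le4|F'(x)|$, and $F'\in H^p$ if and only if $\int|F'|^pdm<\infty$. If $F$ is centered, then $\log|F'|\ge c$ for a constant $c>0$.

\item[(F2)] (L\"owner) For a holomorphic self-map $f$ and a boundary set $E$, we have $\omega_z(f^{-1}(E))\le\omega_{f(z)}(E)$, with equality if $f$ is inner.

\item[(F3)] (Frostman, Littlewood) The Frostman shift $\frac{F-z}{1-\bar zF}$ is a Blaschke product for all $z\in\D$ outside a set of capacity zero. If $F(0)=0$, then $\sum_{F(v)=z}G(v)\le G(z)$, counting multiplicity, with equality for all such $z\neq 0$.

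\item[(F4)] (Aleksandrov, Clark) If $F(0)=0$, there are probability measures $\mu_x$ with $\kappa_x\circ F=\int\kappa_y\,d\mu_x(y)$ and $\int\mu_x\,dm(x)=m$. The measure $\mu_x$ is carried by $F^{-1}(x)$, and it has mass $1/|F'(y)|$ at $y\in F^{-1}(x)$.
\end{itemize}

\subsection{Random Backward Orbits}

Let $F$ be centered. Starting from $x_0=x$, choose $x_{n+1}$ according to $\mu_{x_n}$. We write $\PP_x$ and $\EE_x$ for the law and the expectation of this chain. Under $\PP=\int\PP_x\,dm(x)$, it is the natural extension of $F$. In particular, it is stationary and ergodic. Put
$$
\Lambda_n=|(F^n)'(x_n)|,\qquad S_n=\log\Lambda_n.
$$
If $F^n(y)=x$, then $\PP_x(x_n=y)=1/|(F^n)'(y)|$. Therefore
\begin{equation}\label{eq:renewal}
e^{-T}n(x,T,B)=\EE_x\sum_{n:\,S_n<T}1_B(x_n)\,e^{S_n-T}.
\end{equation}
Since $S_{n+1}\ge S_n+c$, the sum under the expectation is uniformly bounded.

\begin{proof}[Proof of Theorem \ref{cesaro}]
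By (\ref{eq:renewal}), the average in question equals
$$
T^{-1}\,\EE_x\,\#\{n:S_n<T,\ x_n\in B\}+O(1/T).
$$
By the ergodic theorem, almost surely $S_n/n\to\chi$ and the chain visits $B$ with frequency $m(B)$. Bounded convergence finishes the proof.
\end{proof}

\section{Distortion along Backward Orbits}\label{sec:distortion}

Until the end of Section \ref{sec:proof}, $F$ is a centered inner function which satisfies the Dini condition. In this section, we show that typical backward iteration is almost linear, both inside the disk and on the circle.

\subsection{One Step}

When $|F'(x)|<\infty$, define a self-map of $\HH$ by
$$
f_x=|F'(x)|\cdot\kappa_{F(x)}\circ F\circ\kappa_x^{-1}.
$$
Separating the atom at $x$ in (F4), we get
$$
f_x(\zeta)=\zeta+\gamma(\zeta),\qquad\gamma(\zeta)=\int_\R\frac{1+u\zeta}{u-\zeta}\,d\rho(u),\qquad\rho(\R)=|F'(x)|-1.
$$
The angular derivative of a self-map $f$ of $\HH$ at $s\in\R$ is
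\begin{equation}\label{eq:sup}
f'(s)=\sup_{t>0}\,\im f(s+it)/t.
\end{equation}
Since $|\kappa_x'(y)|=2/|x-y|^2$, the chain rule gives, for $s=\kappa_x(y)$,
\begin{equation}\label{eq:J}
\frac1{J(x,y)}=f_x'(s)=1+\int\frac{1+u^2}{(u-s)^2}\,d\rho(u).
\end{equation}
This does not use (\ref{eq:dini}). After a Frostman shift, it shows that $J\le1$ for every inner function. The inner integral in (\ref{eq:dini}) becomes
\begin{equation}\label{eq:Dx}
\mathcal D(x):=\int_\T\frac{1-J(x,y)}{|x-y|}\,dm(y)=\frac1{2\pi}\int_\R\Bigl(1-\frac1{f_x'(s)}\Bigr)\frac{ds}{\sqrt{1+s^2}}.
\end{equation}
For $t\ge1$, we measure the distance from $f_x$ to the identity by
$$
\Delta(x,t)=\frac{|\gamma(it)|}t,\qquad\delta(x,t)=\int_\R\Bigl(1-\frac1{f_x'}\Bigr)d\omega_{it}.
$$
The Schwarz lemma gives $|\gamma'(\zeta)|\le\im\gamma(\zeta)/\im\zeta$, and hence
\begin{equation}\label{eq:harnack}
|\gamma(\zeta)|\le e^{d_{\hyp}(\zeta,\zeta')}\,|\gamma(\zeta')|.
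\end{equation}
So $\Delta(x,t)$ is decreasing in $t$. It tends to $0$ by dominated convergence.

\begin{lemma}\label{onestep}
There is an absolute constant $C$ such that
$$
\log|F'(x)|+\int_1^\infty\Bigl(\delta(x,t)+\min\bigl(1,\Delta(x,t)\bigr)\Bigr)\frac{dt}t\le C\,(1+\mathcal D(x)).
$$
In particular, $\chi<\infty$.
\end{lemma}

\begin{proof}
The bound for $\delta$ follows from (\ref{eq:Dx}), since $\int_1^\infty\frac{dt}{t^2+s^2}\asymp(1+s^2)^{-1/2}$. Put
$$
q(t)=\frac{\im\gamma(it)}t=\int\frac{1+u^2}{u^2+t^2}\,d\rho(u).
$$
For $|s|\le t$, (\ref{eq:J}) gives $f_x'(s)\ge1+q(t)/2$. Thus $\min(1,q(t))\le6\delta(x,t)$.

The function $q$ decreases, while $t^2q(t)$ increases. Let $t_0$ be the least $t\ge1$ with $q(t)\le1$. Then
\begin{equation}\label{eq:t0}
\log t_0+\int_{t_0}^\infty q(t)\,\frac{dt}t\le C\,\mathcal D(x).
\end{equation}
Also $q(u)\le t_0^2/u^2$ on $[1,t_0]$. In particular, $|F'(x)|-1=|\gamma(i)|=q(1)\le t_0^2$, which bounds $\log|F'(x)|$. Since $|\gamma'(iu)|\le q(u)$, for $t\ge t_0$ we have
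$$
\Delta(x,t)\le\frac1t\Bigl(q(1)+\int_1^tq(u)\,du\Bigr)\le\frac{2t_0^2}t+\frac1t\int_{t_0}^tq(u)\,du.
$$
Use this bound for $t\ge2t_0^2$ and the bound $1$ for smaller $t$, and apply (\ref{eq:t0}).
\end{proof}

\subsection{Many Steps}

Along a backward orbit with all $\Lambda_k$ finite, define
$$
M_k(\zeta)=\kappa_{x_k}^{-1}(\Lambda_k\zeta),\qquad g_k(\zeta)=\frac{f_{x_k}(\Lambda_k\zeta)}{\Lambda_k},\qquad g_{k,n}=g_{k+1}\circ\dots\circ g_n.
$$
Then $F\circ M_k=M_{k-1}\circ g_k$. Put
$$
\mathcal E(t)=\sum_{k\ge1}\Delta(x_k,\Lambda_kt),
$$
and set $\mathcal E(t)=\infty$ if some $\Lambda_k$ is infinite.

\begin{lemma}\label{summable}
$\PP$-almost surely, the series $\mathcal E(1)$ and $\sum_k\delta(x_k,\Lambda_k)$ converge, and $\mathcal E(t)$ decreases to $0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Each $x_k$ has law $m$, and $\Lambda_k\ge e^{ck}$. By monotonicity and Lemma \ref{onestep},
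$$
\EE\sum_{k\ge1}\min(1,\Delta(x_k,\Lambda_k))\le\frac1c\int_\T\int_1^\infty\min(1,\Delta(x,t))\,\frac{dt}t\,dm(x)<\infty.
$$
So $\mathcal E(1)<\infty$, and $\mathcal E(t)\to0$ by dominated convergence. Next,
$$
\EE\sum_{k\ge1}\delta(x_k,\Lambda_k)=\int_\T\sum_{k\ge1}\delta\bigl(x,|(F^k)'(x)|\bigr)\,dm(x).
$$
The numbers $\log|(F^k)'(x)|$ are $c$-separated. By Harnack's inequality, the last sum is at most $C\int_1^\infty\delta(x,t)\,dt/t$, which is integrable in $x$.
\end{proof}

\begin{lemma}\label{compose}
If $\sum_{k<j\le n}\Delta(x_j,\Lambda_jt)\le\eta$ and $\eta$ is less than an absolute constant, then
$$
|g_{k,n}(\zeta)-\zeta|\le e^3\eta t\qquad\text{on }\overline D_{\hyp}(it,2).
$$
\end{lemma}

\begin{proof}
By (\ref{eq:harnack}), $g_j$ moves the points of $D_{\hyp}(it,3)$ by at most $e^3t\,\Delta(x_j,\Lambda_jt)$. Apply $g_n,g_{n-1},\dots$ in turn. For small $\eta$, the point never leaves this ball.
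\end{proof}

\section{Equicontinuity of the Counting Function}\label{sec:equi}

Fix a compactly supported Lipschitz function $\phi$ on $\T\times\R$, and put
$$
r(x,T)=\EE_x\sum_{n\ge0}\phi(x_n,S_n-T),\qquad x\in\T.
$$
This function is bounded, and Lipschitz in $T$ uniformly in $x$. Inverse branches of $F$ need not exist on any arc, so we compare two nearby points of $\T$ through a point of the disk. For $z\in\D\setminus\{0\}$, put
$$
r(z,T)=\sum_{n\ge0}\ \sum_{F^n(v)=z}\frac{G(v)}{G(z)}\,\phi\Bigl(\frac v{|v|},\ \log\frac{G(z)}{G(v)}-T\Bigr),
$$
where we ignore multiplicities.

By (F3), there is a chain $z=v_0,v_1,\dots$ which moves from $v$ to a pre-image $v'$ with probability $G(v')/G(v)$, and is killed with the remaining probability. If $\mathbb Q_z$ is its law, then $r(z,T)$ is the $\mathbb Q_z$-expectation of a sum along the path. The Schwarz lemma for $F(v)/v$ shows that $G\circ F\ge(1+c')G$ outside any given neighbourhood of $0$, for some $c'>0$. So if $z$ stays away from $0$, this sum has a bounded number of non-zero terms.

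Let $b(x,t)=\EE_x\min(1,\mathcal E(t))$. By Lemma \ref{summable}, $b(x,t)$ decreases to $0$ for a.e.\ $x$.

\begin{lemma}\label{compare}
If $x\in\T$, $t\ge10$ and $z\in D_{\hyp}\bigl(\frac{t-1}{t+1}x,1\bigr)$, then
$$
\sup_T|r(z,T)-r(x,T)|\le C\bigl(b(x,t)^{1/2}+1/t\bigr),
$$
where $C$ depends only on $F$ and $\phi$.
\end{lemma}

\begin{proof}
We may assume that $\eta=b(x,t)^{1/2}+1/t$ is small. The event $\mathcal G=\{\mathcal E(t)\le\eta\}$ has $\PP_x(\mathcal G)\ge1-\eta$. Write $\zeta_0=\kappa_x(z)\in D_{\hyp}(it,1)$.

\medskip
{\em Step 1.} We assign a backward orbit of $z$ to each orbit in $\mathcal G$. By Lemma \ref{compose} and Rouch\'e's theorem, the equation $g_{0,n}(\zeta)=\zeta_0$ has a unique solution $\zeta_n$ in $D_{\hyp}(it,2)$, and $|\zeta_n-\zeta_0|\le C\eta t$. Uniqueness gives $g_n(\zeta_n)=\zeta_{n-1}$. Hence $v_n=M_n(\zeta_n)$ is a backward orbit of $z$.

For large $|W|$, we have $G(\kappa_y^{-1}(W))=2|W|^{-2}\im W\,(1+O(|W|^{-2}))$ and $|\kappa_y^{-1}(W)-y|=2/|W+i|$. Taking $W=\Lambda_n\zeta_n$, we get
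\begin{equation}\label{eq:match}
\frac{G(v_n)}{G(z)}=\frac{1+O(\eta)}{\Lambda_n},\qquad|v_n-x_n|=O(\eta),
\end{equation}
uniformly in $n$.

\medskip
{\em Step 2.} The point $v_n$ determines $x_n$. Indeed, (F4) for $F^n$ gives
$$
\sum_{F^n(y)=x}\frac{\im\kappa_y(v_n)}{|(F^n)'(y)|}\le\im\zeta_0.
$$
The term $y=x_n$ equals $\im\zeta_n>\frac12\im\zeta_0$, and only one term can be this large.

\medskip
{\em Step 3.} Let $\mathbb Q'$ be the image of $\PP_x|_{\mathcal G}$ under the assignment of Step 1. By Step 2 and (\ref{eq:match}), $(1-C\eta)\mathbb Q'\le\mathbb Q_z$ on every cylinder, and hence on all measurable sets. The difference of these two measures has mass $O(\eta)$. Thus, up to an error $O(\eta)$, we may compute $r(z,T)$ with $\mathbb Q'$ and $r(x,T)$ with $\PP_x|_{\mathcal G}$. On corresponding paths, the two sums differ by $O(\eta)$, by (\ref{eq:match}).
\end{proof}

\begin{corollary}\label{equi}
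The family $\{r(\cdot,T)\}_{T\in\R}$ is equicontinuous on any compact set $K\subset\T$ on which $b(\cdot,t)\to0$ uniformly. Such sets exist with $m(K)$ arbitrarily close to $1$.
\end{corollary}

\begin{proof}
If $x,x'\in K$ and $|x-x'|$ is a small multiple of $1/t$, then Lemma \ref{compare} applies to both points with the same $z$. The second statement is Egorov's theorem.
\end{proof}

\section{Genericity}\label{sec:generic}

In this section, we show that $\log|F'|$ is not arithmetic, even in the measurable sense. By Theorem \ref{lattice}, finite entropy would not suffice for this.

\begin{theorem}\label{rigid}
Suppose that $\alpha\in\R\setminus\{0\}$ and that a Borel function $w:\T\to\T$ satisfies
\begin{equation}\label{eq:eigen}
w\circ F=|F'|^{i\alpha}\,w\qquad\text{a.e.}
\end{equation}
Then $F$ is a monomial.
\end{theorem}

Call an inner function $\Psi:\HH\to\D$ {\em linearizing} if it has a finite angular derivative a.e.\ and
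$$
w\circ\Psi=\beta\,|\Psi'|^{i\alpha}\qquad\text{a.e.\ on }\R
$$
for some constant $\beta$. If $\Psi$ is linearizing, then so is $F\circ\Psi$. We first construct one linearizing map, and then show that any two differ by an affine change of variable.

\subsection{Existence of a Linearizing Map}

\begin{lemma}\label{exist}
There exists a linearizing map.
\end{lemma}

\begin{proof}
{\em Step 1.} At a Lebesgue point $x$ of $w$, we have $\int|w-w(x)|\,d\omega_{rx}\to0$ as $r\to1$. The point $M_k(i)$ lies on the radius to $x_k$, within $2e^{-ck}$ of the circle, and $x_k$ has law $m$. Hence
\begin{equation}\label{eq:leb}
\int_\R|w\circ M_k-w(x_k)|\,d\omega_i\to0
\end{equation}
in probability, and so almost surely along a subsequence. Fix a backward orbit for which this holds and which satisfies Lemma \ref{summable}.

By Lemma \ref{compose} and a diagonal argument, for all large $k$ the maps $g_{k,n}$ converge, along one subsequence of $n$, to self-maps $g_{k,\infty}$ of $\HH$. These satisfy $g_{k,\infty}=g_{k,l}\circ g_{l,\infty}$ and tend to the identity as $k\to\infty$. The map
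$$
\Psi=F^k\circ M_k\circ g_{k,\infty}
$$
does not depend on $k$.

\medskip
{\em Step 2.} We now control the boundary derivatives. For large $j$ and $j\le n\le\infty$, the point $g_{j,n}(i)$ is close to $i$, so $\omega_{g_{j,n}(i)}\le2\omega_i$. Since every $g_j'$ is at least $1$, the chain rule and (F2) give
$$
\int\Bigl(1-\frac1{g_{k,n}'}\Bigr)d\omega_i\le\sum_{k<j\le n}\int\Bigl(1-\frac1{g_j'}\Bigr)\circ g_{j,n}\,d\omega_i\le2\sum_{j>k}\delta(x_j,\Lambda_j).
$$
By (\ref{eq:sup}), $1\le g_{k,\infty}'\le\liminf_ng_{k,n}'$ along the subsequence. By Fatou's lemma, the same bound holds for $g_{k,\infty}$. Thus $g_{k,\infty}'\to1$ in $\omega_i$-measure.

By (F2) and the identity $g_{k,\infty}=g_{k,l}\circ g_{l,\infty}$, the derivative $g_{k,\infty}'$ is finite a.e.\ on the set where $g_{l,\infty}'$ is finite. Letting $l\to\infty$, we see that $g_{k,\infty}$ and $\Psi$ are inner and have finite angular derivatives a.e. Moreover, $g_{k,\infty}(s)\to s$ in measure. Indeed, an inner function $\Theta$ on the disk has $\|\Theta-z\|_2^2=2-2\operatorname{Re}\Theta'(0)$.

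\medskip
{\em Step 3.} We have $|M_k'(u)|=2\Lambda_k^{-1}(u^2+\Lambda_k^{-2})^{-1}$. Iterating (\ref{eq:eigen}), and writing $g=g_{k,\infty}$, we get for a.e.\ $s$
$$
\frac{w(\Psi(s))}{|\Psi'(s)|^{i\alpha}}=w(M_k(g(s)))\,\Bigl(\frac{\Lambda_k}2\cdot\frac{g(s)^2+\Lambda_k^{-2}}{g'(s)}\Bigr)^{i\alpha}.
$$
By (\ref{eq:leb}), (F2) and Step 2, the right side is a unimodular constant times $|s|^{2i\alpha}$, up to an error which tends to $0$ in measure along a subsequence of $k$. The left side does not depend on $k$, so it equals $\beta|s|^{2i\alpha}$. Hence $\zeta\mapsto\Psi(-1/\zeta)$ is linearizing.
\end{proof}

\subsection{Uniqueness of the Linearizing Map}

Let $\operatorname{Aff}$ be the group of maps $\lambda\zeta+b$ with $\lambda>0$ and $b\in\R$. We will use the following theorem \cite{BD,BG}: if a holomorphic function on $\HH$ has finite non-tangential limits a.e., then almost surely it converges along a Brownian path to its non-tangential limit at the exit point.

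\begin{lemma}\label{unique}
Let $\Psi_1,\Psi_2$ be linearizing. Suppose that $\Psi_1(\zeta_1)=\Psi_2(\zeta_2)$ and $\Psi_j'(\zeta_j)\ne0$ for $j=1,2$. Then $\Psi_1=\Psi_2\circ A$ for some $A\in\operatorname{Aff}$ with $A(\zeta_1)=\zeta_2$.
\end{lemma}

\begin{proof}
Let $X$ be the component through $(\zeta_1,\zeta_2)$ of the normalization of the curve $\{\Psi_1(\zeta)=\Psi_2(\zeta')\}\subset\HH^2$. The two projections $\pi_1,\pi_2:X\to\HH$ are non-constant, and $(\pi_1,\pi_2):X\to\HH^2$ is proper. Let $W_t$ be Brownian motion on $X$, started at $(\zeta_1,\zeta_2)$. Since $X$ carries a non-constant bounded holomorphic function, $W_t$ eventually leaves every compact set.

Each $\pi_j(W_t)$ is a time change of a Brownian motion in $\HH$, stopped no later than its exit time. So it has a limit $s_j\in\HH\cup\R$. By properness, at least one $s_j$ is real. As $\Psi_j$ is inner, the common value $\Psi_1(\pi_1(W_t))=\Psi_2(\pi_2(W_t))$ then tends to the circle. Hence the other limit is real too, and both Brownian motions run up to their exit times.

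Almost surely, therefore, $\Psi_1(s_1)=\Psi_2(s_2)$, and the linearizing identities hold at $s_1$ and $s_2$. Since $\Psi_j'(s_j)=i\Psi_j(s_j)|\Psi_j'(s_j)|$, the meromorphic function
$$
Q=\frac{d\pi_2}{d\pi_1}=\frac{\Psi_1'\circ\pi_1}{\Psi_2'\circ\pi_2}
$$
converges along $W_t$ to $|\Psi_1'(s_1)|/|\Psi_2'(s_2)|$. This limit lies in the fixed countable set $\{\lambda>0:\lambda^{i\alpha}=\beta_2/\beta_1\}$.

If $Q$ were not constant, $Q(W_t)$ would be a time change of a planar Brownian motion. Its limit would be the position of that motion at a finite positive time. But Brownian motion almost surely avoids a given countable set at all positive times. So $Q$ is a constant $\lambda>0$, and $\pi_2=\lambda\pi_1+b$. Here $b=s_2-\lambda s_1$ is real. Thus $\Psi_1(\zeta)=\Psi_2(\lambda\zeta+b)$ near $\zeta_1$, and so on all of $\HH$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
Let $\Psi$ be linearizing, and let $\Gamma=\{A\in\operatorname{Aff}:\Psi\circ A=\Psi\}$. This is a discrete subgroup of $\operatorname{Aff}$, so it is trivial or infinite cyclic. By Lemma \ref{unique}, the induced map $\HH/\Gamma\to\D$ is injective away from its critical points. Being open, it is injective. Hence $\Psi$ is a covering map onto a simply or doubly connected domain $\Omega\subset\D$.

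By (F3), $\D\setminus\Omega$ has capacity zero, so it contains no non-degenerate continuum. Each of its points is thus a component of the complement of $\Omega$ in the sphere. It follows that $\Omega$ is $\D$, or $\D$ minus one point.

Apply Lemma \ref{unique} to $F\circ\Psi$ and $\Psi$. We get $F\circ\Psi=\Psi\circ A$, so $F:\Omega\to\Omega$ is a covering map. Since $F$ is not an automorphism, $\Omega$ is a punctured disk and $F$ is conjugate to a monomial by an automorphism taking the puncture to $0$. The puncture is a fixed point of $F$, so it is the origin.
\end{proof}

\section{Proofs of the Counting Theorems}

\subsection{Counting on the Circle}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\tau=\log|F'|$. Consider the suspension semiflow over $F$ on
$$
Y=\{(y,u):y\in\T,\ 0\le u<\tau(y)\}.
$$
It preserves $dm\,du$, which has mass $\chi<\infty$ by Lemma \ref{onestep}. Let $U_T$ be its Koopman operators on $L^2(Y)$.

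\medskip
{\em Step 1.} An eigenfunction of frequency $\alpha$ has the form $e^{i\alpha u}w(y)$, where $w\circ F=e^{i\alpha\tau}w$. By ergodicity, $|w|$ is constant. By Theorem \ref{rigid}, $\alpha=0$, and then $w$ is constant. So the semiflow is weakly mixing. Consequently, for each $\phi\in L^2(Y)$ there are times $T_k\to\infty$ such that $U_{T_k}^*\phi$ converges weakly to the constant
$$
\bar\phi=\frac1\chi\iint\phi\,dm\,du.
$$

{\em Step 2.} Let $\phi$ be Lipschitz, with compact support in $\T\times(0,c)\subset Y$. The change of variables $x=F^n(y)$ gives
$$
U_T^*\phi(x,u)=r(x,T-u).
$$
These functions are uniformly bounded. By Corollary \ref{equi}, they are equicontinuous on sets $K\times[0,L]$ which cover all but an arbitrarily small part of $Y$. So they form a precompact family in $L^2(Y)$, and $U_{T_k}^*\phi\to\bar\phi$ in norm. Since $\|U_T^*\phi-\bar\phi\|_2$ is non-increasing in $T$, it tends to $0$.

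Using equicontinuity on $K\times[0,c)$ once more, we conclude that
\begin{equation}\label{eq:limit}
r(x,T)\to\bar\phi
\end{equation}
at every point $x$ of the support of $m|_K$. Hence (\ref{eq:limit}) holds for a.e.\ $x$.

\medskip
{\em Step 3.} By translation in $u$ and a partition of unity, (\ref{eq:limit}) holds a.e.\ for every compactly supported Lipschitz $\phi$. Take a countable dense family of such functions. We find that for a.e.\ $x$, the measures $\EE_x\sum_n\delta_{(x_n,S_n-T)}$ converge vaguely to $\chi^{-1}dm\,du$. By (\ref{eq:renewal}), it remains to integrate $1_B(y)\,e^u\,1_{u<0}$. Its discontinuities form a null set if $m(\partial B)=0$, and the range $u<-L$ contributes $O(e^{-L})$ uniformly in $T$. This gives (\ref{eq:formula}).
\end{proof}

\subsection{Checking the Dini Condition}

Let $F$ be any non-constant inner function. If $|F'(x)|<\infty$, then by (F1),
$$
dp_x(a)=\frac{d\nu(a)}{|F'(x)|\,|x-a|^2}
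$$
is a probability measure on $Z$.

\begin{lemma}\label{criterion}
If $|F'|<\infty$ a.e.\ and $\iint\log\frac2{|x-a|}\,dp_x(a)\,dm(x)<\infty$, then (\ref{eq:dini}) holds.
\end{lemma}

\begin{proof}
Let $r=|x-y|$ be small and $R=r^{1/3}$. Factor $F=F_1F_2$, where $F_2$ carries the part of $\nu$ in $D(x,R)$. On the short arc from $x$ to $y$, (F1) shows that $|F_1'|\le C/R^2$, and that $|F_1'|$ is constant up to a factor $1+O(r/R)$. Hence
$$
|F_1(x)-F_1(y)|\ge(1-CR)\,r\,|F_1'(x)F_1'(y)|^{1/2}.
$$
On the other hand, $|F_2(x)-F_2(y)|\le r\,|F_2'(x)F_2'(y)|^{1/2}$, since $J\le1$ for $F_2$. With $q=|F_2'|/|F'|$, we obtain
$$
J(x,y)^{1/2}\ge(1-CR)\sqrt{(1-q(x))(1-q(y))}-\sqrt{q(x)q(y)}.
$$
Therefore $1-J(x,y)\le C\bigl(R+p_x(D(x,2R))+p_y(D(y,2R))\bigr)$. To finish, note that
$$
\int_0^1p_x\bigl(D(x,2r^{1/3})\bigr)\,\frac{dr}r\le3\int\log\frac2{|x-a|}\,dp_x(a).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
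(a) By \cite[Sections 7 and 8]{IU}, $F$ extends to a covering map over an annulus around $\T$, and every $\mu_x$ is purely atomic. By Koebe's theorems, if $|F'(y)|<\infty$, then
$$
F(z)-F(y)=F'(y)(z-y)\bigl(1+O(|F'(y)||z-y|)\bigr)
$$
on a ball around $y$ of radius comparable to $1/|F'(y)|$. This says that $|f_y(\zeta)-\zeta|\le C|F'(y)|$ for all complex $\zeta$ with $|\zeta|\ge C|F'(y)|$. By Cauchy's estimate and (\ref{eq:Dx}), $\mathcal D(y)\le C+C\log|F'(y)|$, which is integrable.

The same bound gives $\Delta(x_k,\Lambda_kt)\le C/(\Lambda_{k-1}t)$ for $t\ge C$. So $b(x,t)\le C/t$ for every $x$, and we may take $K=\T$ in the proof of Theorem \ref{main}.

(b) This is immediate from (F1) and Lemma \ref{criterion}.

(c) For a zero $a$, we have
\begin{equation}\label{eq:weak}
\int_\T\min\Bigl(1,\frac{1-|a|^2}{t\,|x-a|^2}\Bigr)dm(x)\le C\Bigl(\frac{1-|a|}t\Bigr)^{1/2},\qquad t>0.
\end{equation}
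Summing over the zeros shows that $|F'|<\infty$ a.e. Since $|F'|$ is bounded below, (\ref{eq:weak}) also gives $\int p_x(\{a\})\,dm\le C(1-|a|)^{1/2}$, for a simple zero or for each copy of a multiple one. As $|x-a|\ge1-|a|$, Lemma \ref{criterion} applies. We have not used that $F(0)=0$.

(d) We may assume that $p<1$. Since $|F'(rx)|\le\min\bigl(4|F'(x)|,\frac1{1-r}\bigr)$,
$$
\int_\D\sum_{F(a)=z}(1-|a|)^{1-p}\,dA(z)=\int_\D|F'(a)|^2(1-|a|)^{1-p}\,dA(a)\le C\int_\T|F'|^p\,dm.
$$
As $1-p<1/2$, (F3) shows that some Frostman shift of $F$ satisfies (c). It has the same $J$ as $F$.
\end{proof}

\subsection{Counting in the Disk}

\begin{proof}[Proof of Theorem \ref{disk}]
Fix $\phi$ as in Section \ref{sec:equi}, and let $e(z)=\limsup_T|r(z,T)-\bar\phi|$. By Lemma \ref{compare} and (\ref{eq:limit}), $e$ has radial limit $0$ a.e. For a.e.\ $z$, the chain $\mathbb Q_z$ is never killed, by (F3). Conditioning on its first $n$ steps gives
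$$
G(z)e(z)\le\sum_{F^n(v)=z}G(v)e(v).
$$
Let $A\subset\D\setminus\{0\}$ be a compact annulus and $d\xi=G\,dA_{\hyp}$. Let $\lambda_n\le1$ be the hyperbolic derivative of $F^n$. Changing variables, we get
\begin{equation}\label{eq:area}
\int_Ae\,d\xi\le\int_{F^{-n}(A)}e\,\lambda_n^2\,d\xi.
\end{equation}
Put $\rho_n=e^{-2\chi n}$. The part of the right side with $1-|v|<\rho_n$ is at most a constant times
$$
\int_{1-|v|<\rho_n}|(F^n)'|^2G\,dA\lesssim\int_\T\bigl(1-|F^n((1-\rho_n)x)|^2\bigr)dm\lesssim\int_\T\min\bigl(1,\rho_n|(F^n)'|\bigr)dm.
$$
The first inequality follows by comparing Taylor coefficients, and the second is Julia's lemma. The last integral tends to $0$ by the ergodic theorem.

Each point lies in a bounded number of the sets $F^{-n}(A)$, and these sets stay away from $0$. Averaging (\ref{eq:area}) over $n\le N$ gives
$$
\int_Ae\,d\xi\le o(1)+\frac CN\int_{1/2<|v|<1-\rho_N}e\,d\xi.
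$$
Since $d\xi\asymp dm\,dr/(1-r)$ near $\T$, the right side tends to $0$. Thus $e=0$ a.e. As in Step 3 above, for a.e.\ $z$ the number of iterated pre-images $v$ with $G(v)>e^{-T}G(z)$ is asymptotic to $e^T/\chi$. Finally, $d_{\hyp}(0,v)=\log(2/G(v))+o(1)$.
\end{proof}

\part{Counterexamples}

\section{Blaschke Products without Orbit Counting}

Both examples rest on one observation: zeros very close to the circle can change $|F'|$ by a large amount while hardly changing $F$.

Let $\mathcal B$ be the class of finite Blaschke products divisible by $z^2$, so that $|H'|\ge2$ on $\T$ for $H\in\mathcal B$. The letter $\Theta$ will denote a Blaschke product normalized by $\Theta(0)>0$. We write $s(\Theta)=\sum(1-|a|)^{1/2}$, summing over its zeros. By (F1), $|(H\Theta)'|=|H'|+|\Theta'|$ on $\T$. We also have
\begin{equation}\label{eq:small}
\|\Theta-1\|_2^2=2(1-\Theta(0))\le2\sum(1-|a|),\qquad\int_\T\min\Bigl(1,\frac{|\Theta'|}t\Bigr)dm\le\frac{C\,s(\Theta)}{\sqrt t},
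\end{equation}
the second bound by (\ref{eq:weak}). Finally, Lusin's theorem gives the following {\em continuity principle}\/: if measure-preserving maps $F_j$ converge in measure to $F$, and $u_j\to u$ in measure, then $u_j\circ F_j\to u\circ F$ in measure.

\subsection{Sharpness of the Dini Condition}

For a bounded measurable function $T:\T\to(0,\infty)$, put
$$
I(F,T)=\EE\sum_{n\ge0}e^{-|S_n-T(x_0)|}=\sum_{n\ge0}\int_\T\exp\Bigl(-\bigl|\log|(F^n)'|-T\circ F^n\bigr|\Bigr)dm.
$$
If $|F'|\ge2$, the sum under $\EE$ is at most $4$. By (\ref{eq:renewal}),
\begin{equation}\label{eq:I}
\int_\T e^{-T(x)}\,n(x,T(x))\,dm(x)\le I(F,T).
\end{equation}
To make $I$ small, we arrange for most backward orbits of $x$ to take a long step at the same time $T(x)$.

\begin{lemma}\label{gap}
Let $H\in\mathcal B$ and $\eta>0$. There are a finite Blaschke product $\Theta$ and a function $T$ such that
$$
I(H\Theta,T)<\eta,\qquad\sum_{\Theta(a)=0}(1-|a|)^{1/2}\,\Phi\Bigl(\log\frac1{1-|a|}\Bigr)<\eta.
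$$
\end{lemma}

\begin{proof}
We choose a small $\varepsilon$, then a large $K$, and last a large integer $L$. Let $\tau=\log|H'|$ and $M=1+\max\tau$. The constants $C$ depend only on $H$, while $C_1\ge1$ depends on $H$ and $\varepsilon$.

\medskip
{\em Step 1.} We first build a clock. Take an arc $U$ with $m(U)=\varepsilon/L$. Let $N(y)$ be the least $n\ge0$ with $H^n(y)\in U$, and let $h(y)=\log|(H^{N(y)})'(y)|$. Then
\begin{equation}\label{eq:clock}
N=N\circ H+1,\qquad h=h\circ H+\tau\qquad\text{off }U.
\end{equation}
By Pommerenke's mixing estimate for arcs \cite{Pom}, $|m(U\cap H^{-k}(U))-m(U)^2|\le C\theta^km(U)$, where $\theta<1$ depends only on $H$. So the number of visits to $U$ in $n$ steps has variance at most $Cn\,m(U)$. With $N_1=L/\varepsilon^2$, Chebyshev's inequality gives $m(N>N_1/2)\le C\varepsilon$. Define
$$
A=\bigl\{y:N(y)\le N_1\text{ and }h(y)\in[jL,jL+M]\text{ for some integer }j\ge1\bigr\}.
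$$
Along a forward orbit, $h$ drops by between $\log2$ and $M$ at each step until it reaches $0$. Hence any $\lfloor L/M\rfloor-1$ consecutive points of an orbit include at most $1+M/\log2$ points of $A$. By invariance, $m(A)\le C/L$.

The points of $H^{-n}(\partial U)$, $n\le N_1$, cut the circle into arcs on which $\min(N,N_1+1)$ is constant. On such an arc with $N\le N_1$, the function $h$ is $e^{C_1L}$-Lipschitz, and $e^h$ is a rational function of degree at most $2(\deg H)^{N_1}$. Let $P$ consist of these cut points together with $\partial A$. Enlarging $C_1$, we have $\#P\le e^{C_1L}$.

\medskip
{\em Step 2.} We now place the zeros. Put
$$
\rho=e^{-2C_1L},\qquad\ell=\rho^3,\qquad\delta=4K\ell^2.
$$
Choose an $\ell$-dense subset of $A$ with at most $C(m(A)/\ell+\#P)\le C/(L\ell)$ points $y$. Let $\Theta$ have the zeros $(1-\delta)y$. Then $|\Theta'|\ge\delta/(\ell+\delta)^2\ge K$ on $A$, and $\sum(1-|a|)\le CK\ell$. The weighted sum in the lemma is at most
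$$
C\sqrt K\,\Phi(12C_1L)/L,
$$
which is less than $\eta$ for large $L$.

Let $\tilde H=H\Theta$, and let
$$
V=U\cup\{y:\dist(y,P)\le\rho\}\cup\{y:\dist(H(y),P)\le\rho\}\cup\{|\Theta-1|>\rho/2\}.
$$
By (\ref{eq:small}), $m(V)\le\varepsilon/L+C\rho e^{C_1L}+CK\rho\le2\varepsilon/L$. If $y\notin V$, then $H(y)$ and $\tilde H(y)$ are $\rho$-close and lie in the same component of $\T\setminus P$. If in addition $N(\tilde H(y))\le N_1$, then (\ref{eq:clock}) gives
\begin{equation}\label{eq:clock2}
N(y)=N(\tilde H(y))+1,\qquad|h(y)-h(\tilde H(y))-\tau(y)|\le L^{-2}.
\end{equation}
If $y\notin V\cup A$, then $\dist(y,A)>\rho$. So $|\Theta'(y)|\le CK\ell/\rho^2$, and
\begin{equation}\label{eq:offA}
0\le\log|\tilde H'(y)|-\tau(y)\le L^{-2}.
\end{equation}

{\em Step 3.} Let $T_0(x)\in(0,L]$ be the distance from $h(x)$ to the next larger multiple of $L$, and let $T=T_0+\frac12\log K$. Consider a random backward orbit of $\tilde H$. By stationarity, with probability at least $1-C\varepsilon$,
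$$
N(x_0)\le N_1/2,\qquad x_0\notin A,\qquad x_1,\dots,x_{3L}\notin V.
$$
Assume this, and take $\varepsilon^2\le1/6$. By (\ref{eq:clock2}) and induction, for $j\le3L$ we have $N(x_j)\le N_1$ and $h(x_j)-h(x_{j-1})\in[1/2,M]$. Let $k\le2L$ be the first index with $h(x_k)\ge h(x_0)+T_0(x_0)$. Then $x_k\in A$, while $x_1,\dots,x_{k-1}\notin A$. By (\ref{eq:clock2}) and (\ref{eq:offA}),
$$
|S_{k-1}-T_0(x_0)|\le M+1,\qquad S_k\ge S_{k-1}+\log K.
$$
So every $S_n$ is at distance at least $\frac12\log K-M-1$ from $T(x_0)$. Therefore $I(\tilde H,T)\le C\varepsilon+C/\sqrt K$, which is less than $\eta$ for suitable $\varepsilon$ and $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Start with $H_0=z^2$. Use Lemma \ref{gap} to construct $H_j=H_{j-1}\Theta_j$ and $T_j$ with $I(H_j,T_j)<2^{-j}$. By (\ref{eq:small}), the continuity principle and dominated convergence, there is an $s_j>0$ such that $I(H_j\Theta,T_j)<2^{-j}$ for every Blaschke product $\Theta$ with $s(\Theta)<s_j$. We choose each $\Theta_k$ with weighted sum less than $2^{-k}\min(1,s_1,\dots,s_{k-1})$.

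Since $\Phi\ge1$, the product $F=z^2\prod\Theta_k$ satisfies $I(F,T_j)<2^{-j}$ for all $j$. Its zeros satisfy the required condition. By (\ref{eq:small}), $m(|F'|>t)\le Ct^{-1/2}$, so $F'\in H^p$ for $p<1/2$. By (\ref{eq:I}), $e^{-T_j(x)}n(x,T_j(x))\to0$ for a.e.\ $x$. As $n(x,T)\ge1$, this also forces $T_j(x)\to\infty$.
\end{proof}

\subsection{An Arithmetic Example}

In this section, $\|t\|$ is the distance from $t$ to $(\log2)\mathbb Z$. The next lemma lets us prescribe $\log|F'|$ approximately, modulo $\log2$, on a given set.

\begin{lemma}\label{steer}
Let $H\in\mathcal B$, let $U\subset\T$ and $\theta:\T\to\R$ be measurable, and let $0<\gamma<1/10$ and $\varepsilon>0$. There is a finite Blaschke product $\Theta$ with $\|\Theta-1\|_2<\varepsilon$ such that $\tau=\log|H'|$ and $\tilde\tau=\log|(H\Theta)'|$ satisfy
$$
\int_U\|\tilde\tau-\theta\|\,dm\le\gamma\,m(U)+\varepsilon,\qquad\int_{\T\setminus U}(\tilde\tau-\tau)\,dm\le\varepsilon,
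$$
$$
\int_U(\tilde\tau-\tau)\,dm\le\frac{C\,m(U)}\gamma+\varepsilon,
$$
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
{\em Step 1.} We describe a single attempt. Let $\lambda\ge0$ be a step function and $\ell=2\pi/n$. At each point $y=e^{ij\ell}$ with $\lambda(y)>0$, give $\Theta_n$ the zero $(1-\lambda(y)\ell^2/2\pi^2)\,y$. Then $\Theta_n\to1$ in $L^2$ by (\ref{eq:small}). Since $\sum_{j\in\mathbb Z}(t-j\ell)^{-2}=(\pi/\ell)^2/\sin^2(nt/2)$, (F1) gives
$$
|\Theta_n'(e^{it})|-\frac{\lambda(e^{it})}{\sin^2(nt/2)}\to0\ \text{ in measure},\qquad|\Theta_n'(e^{it})|\le\frac{C\max\lambda}{\sin^2(nt/2)}.
$$
Choose $\lambda\le\max|H'|$ close to $|H'|1_U$ in $L^1$. Then, for all large $n$, the function $\log|(H\Theta_n)'|-\tau$ is as close as we like in $L^1$ to
$$
1_U(e^{it})\,Y(nt),\qquad Y(t)=\log\bigl(1+\sin^{-2}(t/2)\bigr).
$$
The function $Y$ is integrable, and its distribution has a density bounded below on $[\log2,\log4]$. As $n\to\infty$, $Y(nt)$ becomes independent of any fixed measurable function of $t$. So for large $n$, we achieve $\|\log|(H\Theta_n)'|-\theta\|<\gamma$ on a subset of $U$ of measure at least $c_0\gamma\,m(U)$, where $c_0$ is absolute. The integral of $\tau$ over $U$ grows by at most $C\,m(U)$, and its growth off $U$ is as small as we like.

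\medskip
{\em Step 2.} Remove this subset from $U$, replace $H$ by $H\Theta_n$, and repeat. After $k$ attempts, the remaining set has measure at most $(1-c_0\gamma)^km(U)$. Fix $k$ so that this is less than $\varepsilon/2$. In each attempt, make $\|\Theta_n-1\|_2$ and the growth off the current set less than $\varepsilon/2k$. The total growth on the current sets is at most $C\sum_j(1-c_0\gamma)^jm(U)=C\,m(U)/c_0\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lattice}]
{\em Step 1.} Suppose that $H\in\mathcal B$, that $u$ is measurable, and that the error
$$
e=\tau-u\circ H+u,\qquad\tau=\log|H'|,
$$
satisfies $\int\|e\|\,dm\le\eta$, where $\eta$ is less than a small absolute constant. We show how to halve the error.

Let $n=\lceil\eta^{-3/4}\rceil$. Let $N_0$ be the first hitting time of an arc of measure $1/n$, and put $U=\{N_0\in n\mathbb Z\}$. Since $m(N_0=k)$ is non-increasing in $k$, we have $m(U)\le2/n$. The first hitting time $N$ of $U$ is less than $n$. Set
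$$
\tilde u=u-\sum_{0\le k<N}e\circ H^k.
$$
Then $\int\|\tilde u-u\|\,dm\le2\eta^{1/4}$, and $\tau=\tilde u\circ H-\tilde u$ off $U$.

Apply Lemma \ref{steer} with $\theta=\tilde u\circ H-\tilde u$, $\gamma=\eta^{1/2}$ and a very small $\varepsilon$. By the continuity principle, $\tilde H=H\Theta$ satisfies
$$
\int\|\tilde\tau-\tilde u\circ\tilde H+\tilde u\|\,dm\le3\eta^{5/4}\le\eta/2,\qquad\int(\tilde\tau-\tau)\,dm\le C\eta^{1/4}.
$$

{\em Step 2.} Start from $u_0=0$ and $H_0=z^2\Theta_0$, where $\Theta_0$ has a single zero, so close to $\T$ that the error is at most a small number $\eta_0$. Iterate Step 1 with $\eta_j=2^{-j}\eta_0$ and with $\sum\|\Theta_j-1\|_2<\infty$. The maps $H_j$ converge in $L^2$ to a Blaschke product $F$, which is not a monomial. By (F1), $|H_j'|$ increases to $|F'|$. Since $\sum\eta_j^{1/4}<\infty$, $F$ has finite entropy, and $u_j$ converges modulo $\log2$ to a function $u$ with $\int\|u\|\,dm\le C\eta_0^{1/4}$. By the continuity principle,
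$$
\log|F'|\equiv u\circ F-u\pmod{\log2}\qquad\text{a.e.}
$$

{\em Step 3.} Put $\alpha=2\pi/\log2$ and $w=e^{i\alpha u}$. For small $\eta_0$, we have $\int w\,dm\ne0$. Along backward orbits, $e^{i\alpha S_n}=w(x_0)\overline{w(x_n)}$. Let $a(t)=e^{-t}\int n(x,t)\,dm(x)$. By (\ref{eq:renewal}) and the ergodic theorem,
$$
\frac1T\int_0^Te^{i\alpha t}a(t)\,dt=\frac1{(1-i\alpha)T}\,\EE\sum_{S_n<T}e^{i\alpha S_n}+O(1/T)\ \to\ \frac{\bigl|\int w\,dm\bigr|^2}{(1-i\alpha)\chi}\ne0.
$$
If $a(t)$ had a limit, this average would tend to $0$.
\end{proof}

\appendix
\section{The Central Limit Theorem}

\begin{theorem}
Let $F$ be a centered inner function, and let $h\in L^2(\T)$ be real with mean zero. If $\sum_{k\ne0}|\hat h(k)|^2\log^p|k|<\infty$ for some $p>1$, then $n^{-1/2}\sum_{j<n}h\circ F^j$ converges in law to a centered, possibly degenerate, Gaussian. This fails for $p=1$.
\end{theorem}

\begin{proof}
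Let $\mathcal L$ be the transfer operator of $F$. By a form of the Maxwell--Woodroofe theorem due to Tyran-Kami\'nska \cite[Section 3]{TK}, it is enough to show that $\sum n^{-1/2}\|\mathcal L^nh\|_2<\infty$. By \cite[Section 3]{IU}, $\mathcal L^n$ has norm at most $C\theta^n$ on the mean zero functions in $W^{1/2,2}$, for some $\theta<1$. Let $h_n$ be the part of $h$ with frequencies $|k|\le\theta^{-n}$. Then
$$
\|\mathcal L^nh\|_2\le\|h-h_n\|_2+C\theta^{n/2}\|h\|_2.
$$
The hypothesis gives $\sum n^{p-1}\|h-h_n\|_2^2<\infty$, and the Cauchy--Schwarz inequality finishes the proof.

For $p=1$, take $F(z)=z^2$ and $h(e^{it})=\sum_{j\ge2}\cos(2^jt)/(j\log j)$. The hypothesis holds, but the sum of the coefficients diverges, so $n^{-1/2}\|\sum_{j<n}h\circ F^j\|_2\to\infty$. These Birkhoff sums are lacunary series, whose $L^2$ and $L^4$ norms are comparable. By the Paley--Zygmund inequality, the normalized sums are not tight.
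\end{proof}

\end{document}
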